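\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P^1}
\newcommand{\Upp}{\mathbb{H}}
\newcommand{\CJ}{\mathcal{CJ}^{\sim}}
\newcommand{\GF}{\mathcal{H}^{\sim}}
\newcommand{\wN}{\widehat{N}}
\newcommand{\wf}{\widehat{f}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fD}{\mathfrak{D}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Boundary matchings and twisted Hurwitz numbers}
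\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Twisted Hurwitz numbers count ribbon decompositions of surfaces,
factorizations in a symmetric group, and twisted branched coverings.
We give a short proof of the theorem of Burman and Fesler relating these
three models, together with the twisted cut-and-join equation and the
expansion in zonal polynomials. The proof keeps track of one perfect
matching, which is conjugated by a transposition whenever a ribbon is
glued or a simple critical value is passed. Coverings are normalized as
in the later work of the same authors; an example shows that the
original normalization needs this correction.
\end{abstract}

\maketitle

\section*{Introduction}

Take $n$ disks, each with a marked boundary point, and attach $m$ narrow
bands to them one after another, next to the marked points, with or
without a half-twist. The outcome is a compact surface, possibly
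non-orientable, together with a \emph{ribbon decomposition}. Burman and
Fesler \cite{BF} showed that the numbers of such decompositions can also
be described by permutations and by branched coverings, and computed
them. This paper gives a short proof of these results.

Fix a partition $\lambda=(\lambda_1,\dots,\lambda_s)$ of $n$. In the
topological model one considers the set $\fS_{m,\lambda}$ of
decompositions with $m$ ribbons whose boundary circles carry
$\lambda_1,\dots,\lambda_s$ marked points. The \emph{twisted Hurwitz
numbers} and their generating function are
\begin{equation}\label{Eq:Def}
h^{\sim}_{m,\lambda}=\frac{\#\fS_{m,\lambda}}{n!},\qquad
\GF(\beta,p)=\sum_{m\ge0}\sum_\lambda
h^{\sim}_{m,\lambda}\,\frac{\beta^m}{m!}\,p_\lambda ,
\end{equation}
where $p_\lambda=p_{\lambda_1}\cdots p_{\lambda_s}$ and the empty
partition contributes $1$.

For the algebraic model put $\tau=(1,n+1)\cdots(n,2n)\in S_{2n}$. Let
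$\fH_{m,\lambda}$ consist of the sequences $(\sigma_1,\dots,\sigma_m)$
of transpositions, none of them a cycle of $\tau$, for which the cycles
of
\begin{equation}\label{Eq:U}
u=\sigma_1\cdots\sigma_m\,\tau\,\sigma_m\cdots\sigma_1\,\tau
\end{equation}
form $s$ pairs $c_i,\ \tau c_i^{-1}\tau$ of lengths
$\lambda_1,\dots,\lambda_s$.

The algebro-geometric model, which comes from Chapuy and Do\l\k{e}ga
\cite{CD}, deals with real meromorphic functions on curves without real
points. All critical values are real, the $m$ finite ones are simple,
and the profile over $\infty$ is $\lambda$. Let $\fD_{m,\lambda}$ be the
set of classes of such functions, labelled and framed as in
Section~\ref{Sec:Cover}.

The theorem to be proved says that
\begin{equation}\label{Eq:Main}
\#\fS_{m,\lambda}=\#\fH_{m,\lambda}=\#\fD_{m,\lambda}
\end{equation}
(Theorems \ref{Th:Ribbon} and \ref{Th:Main}), that $\GF$ satisfies the
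cut-and-join equation $\partial\GF/\partial\beta=\CJ\GF$, where
\begin{equation}\label{Eq:CJ}
\CJ=\sum_{i,j\ge1}\Bigl((i+j)(p_ip_j+p_{i+j})
\frac{\partial}{\partial p_{i+j}}
+2ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\Bigr)
\end{equation}
(Corollary \ref{Cr:Exp}), and that $\GF$ has an explicit expansion in
zonal polynomials (Theorem \ref{Th:Zonal}). One point of the statement
differs from \cite{BF}. The coverings there carry no local orientations,
and for that definition the second equality in \eqref{Eq:Main} is false
(Remark \ref{Rm:Norm}). We prove it in the corrected form, which agrees
with the later papers \cite{BF2,FHKM}.

There is one section for each model. The key step is in the first: the
boundary arcs of a surface pair up the $2n$ sides of the marked points,
and gluing a ribbon conjugates this pairing by a transposition (Lemma
\ref{Lm:Glue}). In the second section this gives the first equality in
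\eqref{Eq:Main} at once, and the operator \eqref{Eq:CJ} is read off from
the three ways to pair four points. In the third a covering is cut into
half-planes, which are glued to each other by pairings of the same kind.

The proof in \cite{BF} lifts a ribbon decomposition to the orientation
cover, and for this it studies the graph of ribbon diagonals and its
faces. It then computes matrix elements on conjugacy classes under the
hyperoctahedral group, and imports the cut-and-join equation for
coverings from \cite{CD}. The closest later work is \cite{BF2}. It
relates the last two models directly, passing through constellations by
means of theorems of Chapuy--Do\l\k{e}ga and of Ben Dali \cite{BD}. None
of these intermediate constructions or theorems is needed below. Beyond
elementary covering theory we quote only two textbook identities for
zonal polynomials. They serve only for Theorem \ref{Th:Zonal}, and are
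used there as in \cite{BF}.

The tools themselves are known. Matchings encode non-orientable maps in
\cite{HSS,GJ,BD}, and the walk on matchings by transpositions is studied
in \cite{DH}. It is linked to twisted Hurwitz numbers in
\cite{BF2,FHKM,Lem}; in particular, the two-to-one map of Lemma
\ref{Lm:Pairs} appears in \cite{BF2} and \cite[Section 3.4]{Lem}. The
description of real coverings by involutions of a fiber is classical;
see \cite{FD,GMR}. What we add is a direct route through these ideas,
starting from the matching seen on the boundary of the surface itself.

\section{Surgery: ribbons and the boundary matching}

\subsection{Definitions}

Put $X=\{1,\dots,2n\}$; permutations of $X$ are multiplied from right to
left. A \emph{matching} is an involution of $X$ without fixed points,
viewed also as a set of $n$ disjoint edges. A transposition $(xy)$ is
\emph{$\gamma$-admissible}, for a matching $\gamma$, if $y\ne\gamma(x)$.

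The edges of two matchings $\gamma,\delta$ together form disjoint
polygons, in which $\gamma$-edges and $\delta$-edges alternate. (A common
edge gives a $2$-gon.) The \emph{size} of a polygon is half its number of
edges. The sizes form a partition $\Lambda(\gamma,\delta)$ of $n$, and
clearly
\begin{equation}\label{Eq:Sym}
\Lambda(\gamma,\delta)=\Lambda(\delta,\gamma)
=\Lambda(g\gamma g^{-1},g\delta g^{-1}),\qquad g\in S_{2n}.
\end{equation}

\begin{definition}[\cite{BF}]
A \emph{decorated-boundary surface} is a compact surface $M$ with marked
points $a_1,\dots,a_n\in\partial M$ and an orientation of $\partial M$
near each of them. Every component of $M$ and every circle of
$\partial M$ must contain a marked point. The union of $n$ disks with one
marked point each is denoted by $E_n$.
\end{definition}

The point $a_i$ has two \emph{sides} in $\partial M$. Call the positive
side $i$ and the negative side $\tau(i)=n+i$, so that $X$ is the set of
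all sides.

Let $x$ be a side of $a_i$ and $y$ a side of $a_j$, where $i\ne j$. In
other words, let $\sigma=(xy)$ be a $\tau$-admissible transposition. Take
short boundary segments $a_ia_i'$ and $a_ja_j'$ on these two sides.
Attach a rectangle, the \emph{ribbon}, to these segments by its short
edges, in such a way that $a_i$ and $a_j$ are opposite corners. Its long
edges are then $a_ia_j'$ and $a_ja_i'$. The untouched sides keep their
names, which fixes the new local orientations. Thus the long edge leaving
$a_i$ is now the side $x$, and the one leaving $a_j$ is the side $y$. We
denote the resulting surface by $G_\sigma M$. In the notation of
\cite{BF}, $G_\sigma=G[i,j]^{\varepsilon_i,\varepsilon_j}$, where
$\varepsilon_i,\varepsilon_j$ are the signs of $x,y$.

A \emph{ribbon decomposition} is an expression
\begin{equation}\label{Eq:Decomp}
M=G_{\sigma_m}\cdots G_{\sigma_1}E_n .
\end{equation}
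One may equally count the resulting surfaces, up to homeomorphisms that
respect the decorations and the numbered ribbons: taking the ribbons off
in the reverse order recovers $\sigma_m,\dots,\sigma_1$.

\subsection{The boundary of a ribbon decomposition}

The marked points cut $\partial M$ into $n$ arcs. Each end of an arc is a
side, so the arcs define a matching $\gamma_M$, the \emph{boundary
matching}. For example, $\gamma_{E_n}=\tau$. Going around a boundary
circle, we alternately cross a marked point (a $\tau$-edge) and follow an
arc (a $\gamma_M$-edge). Hence the numbers of marked points on the
boundary circles form the partition $\Lambda(\tau,\gamma_M)$.

\begin{lemma}\label{Lm:Glue}
$\gamma_{G_\sigma M}=\sigma\gamma_M\sigma$.
\end{lemma}

\begin{proof}
Let $\sigma=(xy)$ be as above. The arc that used to end at the side $x$
loses its last segment $a_i'a_i$. From $a_i'$ it now continues along the
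ribbon to $a_j$, and arrives there at the side $y$. Likewise, the end
that was at $y$ is now at $x$. No other end moves. So an arc with ends
$v,w$ becomes an arc with ends $\sigma(v),\sigma(w)$, and these arcs make
up the new boundary.
\end{proof}

\begin{example}
For $n=3$ and $(\sigma_1,\sigma_2,\sigma_3)=((16),(23),(12))$ the
boundary matching changes as follows:
\[
(14)(25)(36)\to(13)(25)(46)\to(12)(35)(46)\to(12)(35)(46).
\]
The last matching forms a hexagon with $\tau$. So the surface, a
M\"obius band, has one boundary circle with three marked points.
\end{example}

\section{Algebraic model and the cut-and-join equation}

\subsection{Pairs of matchings and factorizations}

\begin{lemma}\label{Lm:Pairs}
Let $\gamma$ be a matching.
\begin{enumerate}
\item\label{It:Cycles} For any matching $\delta$, a polygon of size $k$
carries exactly two cycles of $\delta\gamma$. They have length $k$ and
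the form $c,\ \gamma c^{-1}\gamma$. Both $\gamma$ and $\delta$ exchange
their sets of elements.
\item\label{It:Switch} The map $\rho\mapsto\rho\gamma\rho$ sends the
$\gamma$-admissible transpositions two-to-one onto the matchings $\delta$
with $\Lambda(\gamma,\delta)=2^11^{n-2}$. The preimages of $\delta$ are
the two $2$-cycles of $\delta\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{It:Cycles}) Number the vertices of the polygon consecutively by
$\Integer/2k\Integer$, so that $\gamma(0)=1$. Then $\delta\gamma$ adds
$2$ to the even vertices and subtracts $2$ from the odd ones, while
$\gamma$ and $\delta$ change the parity. Also
$\gamma(\delta\gamma)^{-1}\gamma=\delta\gamma$.

(\ref{It:Switch}) Conjugation by $(xy)$ replaces the edges
$\{x,\gamma x\}$, $\{y,\gamma y\}$ by $\{y,\gamma x\}$,
$\{x,\gamma y\}$. These four edges form a quadrilateral with diagonal
$\{x,y\}$. Conversely, if the only polygon of size greater than $1$ is a
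quadrilateral, then either of its diagonals conjugates $\gamma$ to
$\delta$. By (\ref{It:Cycles}) the diagonals are the $2$-cycles of
$\delta\gamma$.
\end{proof}

With $g=\sigma_1\cdots\sigma_m$ the permutation \eqref{Eq:U} is
$u=(g\tau g^{-1})\tau$. So by Lemma \ref{Lm:Pairs}(\ref{It:Cycles}) a
sequence of $\tau$-admissible transpositions satisfies
\begin{equation}\label{Eq:H}
(\sigma_1,\dots,\sigma_m)\in\fH_{m,\lambda}
\iff\Lambda(\tau,g\tau g^{-1})=\lambda .
\end{equation}

\begin{theorem}\label{Th:Ribbon}
Sending the decomposition \eqref{Eq:Decomp} to
$(\sigma_1,\dots,\sigma_m)$ gives a bijection
$\fS_{m,\lambda}\to\fH_{m,\lambda}$.
\end{theorem}

\begin{proof}
Decompositions with $m$ ribbons correspond to arbitrary sequences of $m$
$\tau$-admissible transpositions. By Lemma \ref{Lm:Glue} we have
$\gamma_M=g^{-1}\tau g$, and by \eqref{Eq:Sym} we have
$\Lambda(\tau,g^{-1}\tau g)=\Lambda(\tau,g\tau g^{-1})$. Now apply
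\eqref{Eq:H}.
\end{proof}

\subsection{The cut-and-join operator}

\begin{theorem}\label{Th:CJ}
For every matching $\delta$,
\[
\sum_{\sigma}p_{\Lambda(\sigma\tau\sigma,\delta)}
=\CJ p_{\Lambda(\tau,\delta)},
\]
where $\sigma$ runs over the $\tau$-admissible transpositions.
\end{theorem}

\begin{proof}
Conjugation by $\sigma$ deletes two $\tau$-edges and pairs their four
ends in one of the two other ways. By Lemma
\ref{Lm:Pairs}(\ref{It:Switch}) each outcome occurs twice. We may
therefore sum instead over \emph{ordered} pairs of distinct $\tau$-edges,
taking each of the two new pairings once.

Deleting the two edges leaves some intact polygons and two paths, with
$i$ and $j$ edges of $\delta$, say. Of the three pairings of the four
ends, one closes each path on itself and gives the factor $p_ip_j$. The
other two give $p_{i+j}$. We must leave out the old pairing, so the
effect on $p_{\Lambda(\tau,\delta)}$ is
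\begin{align*}
p_ip_j&\mapsto 2p_{i+j}
&&\text{if the edges lie in different polygons,}\\
p_{i+j}&\mapsto p_ip_j+p_{i+j}
&&\text{if they lie in the same polygon.}
\end{align*}
An ordered pair of distinct polygons of sizes $i,j$ contains $ij$ pairs
of edges of the first kind. In an oriented polygon of size $i+j$ there
are $i+j$ pairs of edges for which the path from the first edge to the
second contains $i$ edges of $\delta$. Finally,
$\partial^2/\partial p_i\partial p_j$ selects an ordered pair of distinct
polygons of sizes $i,j$, and $\partial/\partial p_{i+j}$ selects a
polygon of size $i+j$. The total is \eqref{Eq:CJ}.
\end{proof}

\begin{corollary}\label{Cr:Exp}
$\GF=\exp(\beta\,\CJ)\exp(p_1)$. In particular,
$\partial\GF/\partial\beta=\CJ\GF$.
\end{corollary}

\begin{proof}
Let $M$ be a decorated-boundary surface. By Lemma \ref{Lm:Glue} and
\eqref{Eq:Sym}, the boundary of $G_\sigma M$ has type
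$\Lambda(\sigma\tau\sigma,\gamma_M)$. So by Theorem \ref{Th:CJ}, gluing
one more ribbon in all possible ways applies $\CJ$ to
$p_{\Lambda(\tau,\gamma_M)}$. Starting from $E_n$ we obtain
\[
\sum_{|\lambda|=n}\#\fS_{m,\lambda}\,p_\lambda=(\CJ)^m p_1^n .
\]
Multiply by $\beta^m/(m!\,n!)$ and sum over $m$ and $n$.
\end{proof}

\begin{example}
We have $\CJ p_1^3=12p_1p_2$ and $\CJ(p_1p_2)=2p_1^3+2p_1p_2+8p_3$.
Therefore $h^\sim_{2,(1,1,1)}=h^\sim_{2,(2,1)}=4$ and
$h^\sim_{2,(3)}=16$.
\end{example}

\subsection{Explicit formula}

Let $Z_\lambda(p)$ be the zonal polynomial, that is, the Jack polynomial
with parameter $2$, written in power sums and having coefficient $1$ at
$p_1^{|\lambda|}$. Put
\[
H_\lambda=\prod(2a+\ell+1),\qquad H'_\lambda=\prod(2a+\ell+2),
\]
where the products are over the cells of $\lambda$, and $a,\ell$ are the
arm and the leg of a cell. We quote two standard identities:
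\begin{equation}\label{Eq:Jack}
\CJ Z_\lambda=2\sum_i\lambda_i(\lambda_i-i)\,Z_\lambda,\qquad
\exp(p_1)=\sum_\lambda
\frac{2^{|\lambda|}Z_\lambda}{H_\lambda H'_\lambda}.
\end{equation}
The first is the Laplace--Beltrami eigenvalue equation
\cite[Theorem 3.1]{St}, written in power sums. The second is the Cauchy
identity \cite[Section VI.10]{Mac},
\[
\sum_\lambda\frac{Z_\lambda(p)Z_\lambda(q)}{H_\lambda H'_\lambda}
=\exp\Bigl(\sum_{k\ge1}\frac{p_kq_k}{2k}\Bigr),
\]
at $q=(2,0,0,\dots)$. Substituting \eqref{Eq:Jack} into Corollary
\ref{Cr:Exp} gives

\begin{theorem}\label{Th:Zonal}
\[
\GF(\beta,p)=\sum_\lambda
\exp\Bigl(2\beta\sum_i\lambda_i(\lambda_i-i)\Bigr)
\frac{2^{|\lambda|}Z_\lambda(p)}{H_\lambda H'_\lambda}.
\]
\end{theorem}

\section{Algebro-geometric model: gluing half-planes}\label{Sec:Cover}

\begin{definition}[\cite{CD,BF}]
A \emph{twisted branched covering} consists of a compact Riemann surface
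$\wN$, not necessarily connected, an involution $\T$ of $\wN$ without
fixed points, and a holomorphic branched covering $\wf:\wN\to\CP$ of
degree $2n$. It is required that $\wf(\T w)=\overline{\wf(w)}$ for all
$w$, and that all critical values lie in $\Real\cup\{\infty\}$.
\end{definition}

Here $\wN$ is the orientation cover of $N=\wN/\T$, and $\wf$ descends to
a map $f$ from $N$ to the disk $\CP/(z\sim\bar z)$. Since $\T$ acts
freely, the multiplicities of $\wf$ over a point of
$\Real\cup\{\infty\}$ have the form $\mu_1,\mu_1,\dots,\mu_r,\mu_r$. The
partition $\mu$ is the \emph{profile} of that point.

Let $y_1<\dots<y_m$ be the finite critical values. A \emph{labelling} is
a real number $y_0$ to the left of them, together with a bijection
$\nu:\wf^{-1}(y_0)\to X$ such that $\nu\T=\tau\nu$. Thus it numbers the
$n$ points of $N$ over $y_0$ and orients $N$ at each of them. Two
labelled coverings are \emph{equivalent} if there are
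orientation-preserving diffeomorphisms $D_1:\wN\to\wN'$ and
$D_2:\CP\to\CP$, commuting with the involutions and with complex
conjugation respectively, such that
\[
\wf'D_1=D_2\wf,\qquad D_2(\infty)=\infty,\qquad D_2(y_0)=y_0',\qquad
\nu'D_1=\nu .
\]

\begin{proposition}\label{Pp:Cover}
Classes of labelled coverings with $m$ finite critical values are in
bijection with sequences of matchings
$\tau=\delta_0,\delta_1,\dots,\delta_m$ such that
$\delta_k\ne\delta_{k-1}$ for all $k$. The points of $\wN$ over $y_k$,
$1\le k\le m$, correspond to the cycles of $\delta_k\delta_{k-1}$. The
profile of $y_k$ is $\Lambda(\delta_{k-1},\delta_k)$, and that of
$\infty$ is $\Lambda(\tau,\delta_m)$.
\end{proposition}

\begin{proof}
Let $I_0,\dots,I_m$ be the intervals of
$\Real\setminus\{y_1,\dots,y_m\}$, from left to right, and let $\Upp$ be
the open upper half-plane. The covering is trivial over each of the
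simply connected domains $(\Complex\setminus\Real)\cup I_k$. Denote by
$U_x$ the sheet over $\Upp$ whose closure contains $\nu^{-1}(x)$. The
sheets over the lower half-plane are then $L_x=\T(U_x)$, $x\in X$.

Over $I_k$ the sheet $U_x$ borders exactly one lower sheet $L_y$; put
$\delta_k(x)=y$. Applying $\T$ we see that $L_x$ borders $U_y$, so
$\delta_k$ is an involution. If $y=x$, then $\T$ would fix the common
border pointwise. Hence $\delta_k$ is a matching, and $\delta_0=\tau$
because $\nu\T=\tau\nu$. A small loop around $y_k$ leaves $\Upp$ through
$I_{k-1}$ and returns through $I_k$, so its monodromy is
$\delta_k\delta_{k-1}$. Similarly, a loop around $\infty$ has monodromy
$\delta_m\delta_0$. With Lemma \ref{Lm:Pairs}(\ref{It:Cycles}) this gives
the assertions on fibers and profiles, and shows that
$\delta_k\ne\delta_{k-1}$.

Equivalent coverings have the same sequence. This is trivial for $m=0$.
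For $m\ge1$ the map $D_2$ increases on $\Real$, since $y_0<y_1$ and
$y_0'<y_1'$. So it preserves $\Upp$, and $D_1(U_x)=U_x'$,
$D_1(L_x)=L_x'$.

Conversely, let two coverings have the same sequence. Choose a
diffeomorphism $D_2$ that commutes with conjugation, preserves $\Upp$, is
the identity near $\infty$, and near each $y_k$, $0\le k\le m$, is the
translation taking $y_k$ to $y_k'$. Its lifts $U_x\to U_x'$ and
$L_x\to L_x'$ fit together over the intervals. They are holomorphic over
punctured neighbourhoods of $y_1,\dots,y_m,\infty$, so they extend to an
equivalence $D_1$.

Finally, every sequence occurs. Take copies $U_x,L_x$ of the two
half-planes and glue $U_x$ to $L_{\delta_k(x)}$ along $I_k$, for all $x$
and $k$. This is an unramified covering of
$\Complex\setminus\{y_1,\dots,y_m\}$; filling its punctures gives
$\wf:\wN\to\CP$. Since the $\delta_k$ are involutions, complex
conjugation $U_x\leftrightarrow L_x$ respects the gluing and extends to
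an involution $\T$ of $\wN$. It has no fixed points over $I_k$, as
$\delta_k(x)\ne x$. It sends the point over $y_k$ adjacent to $U_x$ to
the one adjacent to $L_x$, and hence to $U_{\delta_k(x)}$. These two
points are distinct by Lemma \ref{Lm:Pairs}(\ref{It:Cycles}), and the
same argument applies over $\infty$. Take any $y_0\in I_0$, and give the
label $x$ to the point over it adjacent to $U_x$.
\end{proof}

Let $\fD^o_{m,\lambda}$ be the set of classes of labelled coverings with
profile $\lambda$ over $\infty$ and $m$ finite critical values, each of
profile $2^11^{n-2}$. Over each of $y_1,\dots,y_m$ there are then two
critical points of $\wf$, exchanged by $\T$. A \emph{framing} is a choice
of one point from every such pair. Equivalently, it orients $N$ at the
$m$ corresponding critical points of $f$. Let $\fD_{m,\lambda}$ be the
set of classes of these coverings with a framing, where equivalences must
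preserve the framing.

\begin{theorem}\label{Th:Main}
There are explicit bijections
$\fS_{m,\lambda}\leftrightarrow\fH_{m,\lambda}
\leftrightarrow\fD_{m,\lambda}$, and
\[
n!\,h^\sim_{m,\lambda}=\#\fS_{m,\lambda}=\#\fH_{m,\lambda}
=\#\fD_{m,\lambda}=2^m\,\#\fD^o_{m,\lambda}.
\]
\end{theorem}

\begin{proof}
The first bijection is Theorem \ref{Th:Ribbon}. By Proposition
\ref{Pp:Cover}, an element of $\fD^o_{m,\lambda}$ is a sequence
$\tau=\delta_0,\dots,\delta_m$ with
$\Lambda(\delta_{k-1},\delta_k)=2^11^{n-2}$ and
$\Lambda(\tau,\delta_m)=\lambda$. A framing chooses, for each $k$, one of
the two $2$-cycles $\rho_k$ of $\delta_k\delta_{k-1}$. Equivalences
preserve the labels of the sheets, so the $2^m$ choices give distinct
elements of $\fD_{m,\lambda}$.

By Lemma \ref{Lm:Pairs}(\ref{It:Switch}), an element of
$\fD_{m,\lambda}$ is therefore a sequence of transpositions
$\rho_1,\dots,\rho_m$ with the following property: if
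$g_k=\rho_k\cdots\rho_1$ and $\delta_k=g_k\tau g_k^{-1}$, then each
$\rho_k$ is $\delta_{k-1}$-admissible and
$\Lambda(\tau,\delta_m)=\lambda$. Put
$\sigma_k=g_{k-1}^{-1}\rho_kg_{k-1}$, where $g_0$ is the identity. Then
$g_k=\sigma_1\cdots\sigma_k$, so this substitution is invertible.
Moreover, $\rho_k$ is $\delta_{k-1}$-admissible exactly when $\sigma_k$
is $\tau$-admissible. By \eqref{Eq:H} the sequences
$(\sigma_1,\dots,\sigma_m)$ so obtained form the set $\fH_{m,\lambda}$.
\end{proof}

\begin{remark}\label{Rm:Norm}
In \cite{BF} a covering is labelled only by a regular value on the
boundary of the disk and a numbering of its $n$ preimages in $N$. With
that definition \eqref{Eq:Main} already fails for $m=1$, $\lambda=(2)$.
All four $\tau$-admissible transpositions of $S_4$ belong to
$\fH_{1,(2)}$. On the other side, move the finite critical value to $0$.
Then $\wf$ consists of two copies of $z\mapsto z^2$, and $\T$ exchanges
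them because it fixes no pole. Up to scaling the regular value is $1$ or
$-1$, and $z\mapsto-z$ exchanges the two numberings of its preimages. So
there are at most two classes, not four. The set $\fD^o_{m,\lambda}$ and
the factor $2^m$ in Theorem \ref{Th:Main} are those of \cite{BF2}.
\end{remark}

\end{document}
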